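\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{const}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}^\infty}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}

\begin{center}
{\LARGE Orientations and Full Determinants\\[4pt] of 2-vector Bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

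\bigskip

\noindent\textbf{ABSTRACT}. The half magnetic monopole of \cite{ADR} prevents the existence of a determinant from the algebraic $K$-theory of $ku$ to $BGL_1(ku)$. In \cite{Kr} it is removed by orienting 2-vector bundles, and a determinant with values in gerbes is obtained. We prove that there is no further obstruction: all of $BGL_1(ku)$ is a retract of oriented $K$-theory, with no primes inverted. Up to a self-equivalence of $BGL_1(ku)$ the retraction comes from a map of spectra. We also show that this self-equivalence cannot be avoided, and that no determinant agrees with the known rational one.

\section{Introduction}

In \cite{BDR} 2-vector bundles are proposed as geometric cycles for the spectrum $K(ku)$, and in \cite{BDRR} it is proven that their classifying space satisfies $|BGl_\infty(\V)|^+\simeq\Omega^\infty_0K(ku)$. The role of line bundles is played by invertible $ku$-modules, and sending such a module $\xi$ to $[\xi]-1$ defines a map
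\[
 i\colon BGL_1(ku)\simeq K(\Z/2,1)\times K(\Z,3)\times BBSU_\otimes\longrightarrow\Omega_0^\infty K(ku).
\]
For an ordinary commutative ring the corresponding map has a left inverse, the determinant. In \cite{ADR} it is shown that $i$ has none, because the generator of $\pi_3K(\Z,3)$, the magnetic monopole, becomes divisible by two modulo torsion.

Two substitutes are known. Ausoni and Rognes \cite{AR} construct a determinant after rationalization. Kragh \cite{Kr} defines an orientation class in $H^3(-;\Z/2)$, and constructs for oriented 2-vector bundles a determinant with values in $K(\Z/2,1)\times K(\Z,3)$. In particular $K(\Z,3)$ is a retract of oriented $K$-theory. This leaves the factor $BBSU_\otimes$, which has a copy of $\Z$ in every odd degree from 5 on. As far as we know, it has not been shown to split off even after localization at a prime.

We prove that Kragh's orientation is all that is needed. Let $OK$ be the oriented $K$-theory spectrum and $\tilde\imath$ a lift of $i$ to it. We construct a map of spectra
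\[
 \Det\colon OK\longrightarrow\pic(ku),\qquad [ku]\longmapsto\Sigma ku,
\]
such that the composite
\begin{equation}\label{main}
 BGL_1(ku)\xrightarrow{\ \tilde\imath\ }\Omega^\infty_0OK\xrightarrow{\ \Det\ }BGL_1(ku)
\end{equation}
is the identity on all homotopy groups. Hence \emph{$BGL_1(ku)$ is a retract of $\Omega^\infty_0OK$}. The factor $BBSU_\otimes$ splits off without any orientation, and after inverting 2 the map $i$ itself has a left inverse. This is Theorem \ref{thm}.

In section 2 we describe Kragh's orientations in terms of spectra. In section 3 we construct the determinant on the fiber $F$ of $K(ku)\to K(\Z)$. The starting point is an equivalence
\[
 L_{K(1)}\Sigma\THH(ku)_{h\T}\simeq L_{K(1)}F,
\]
where $\T$ is the circle group. At odd primes such an equivalence is due to Devalapurkar and Raksit \cite[\S0.4]{DR}, for all connective ring spectra and building on \cite{AMMN}. We borrow their idea of smashing with the image of $J$, but give another proof for $ku$, which includes the prime 2. The main new point is that the tautological line bundle on $B\T$ then defines a map $F\to\Sigma KU_p$ which on units is exactly Rezk's logarithm \cite{Re}. In section 4 we use the arithmetic of cyclotomic fields to extend the determinant over $K(\Z)$. In section 5 we prove that no map of spectra makes \eqref{main} homotopic to the identity, and that no determinant agrees with that of \cite{AR}, even locally at one prime.

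Our construction involves choices and gives no formula in terms of charts. We therefore do not discuss the connective structures of \cite{Kr}.

\section{Orientations and Units}

We write $\pi_*ku=\Z[u]$, and $E_p$ for the $p$-completion of a spectrum $E$.

\begin{definition}
For a connective ring spectrum $A$ with $\pi_0A=\Z$ let $F(A)$ be the fiber of $K(A)\to K(\Z)$, and put $F=F(ku)$. Let $Y$ and $C$ be the cofibers of the unit maps $\Sp\to K(ku)$ and $\Sp\to K(\Z)$. There is a cofiber sequence
\[
 F\to Y\to C.
\]
For $k\geq1$ let $x_k\in\pi_{2k+1}BGL_1(ku)$ be the generator given by the unit $1+u^k$. We use the same name for its images in $F$, $K(ku)$ and $Y$.
\end{definition}

We need the following known facts.
\begin{itemize}
\item[K1)] $F$ is 2-connected with $\pi_3F=\Z\{x_1\}$, and $x_1$ is divisible by two modulo torsion in $K_3(ku)$ \cite{ADR}.
\item[K2)] The $x_k$ form a basis of $\pi_*F\otimes\Q$ \cite[Theorem 0.1]{AR}.
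\item[K3)] $C$ is 2-connected with $\pi_3C=\Z/2$. The groups $K_n(\Z)$ are finitely generated. For $m\geq1$ the group $K_{4m+1}(\Z)$ has rank one, and generators $b_m$ modulo torsion form a basis of $\pi_*C\otimes\Q$. See \cite[Chapter VI]{We}.
\end{itemize}
So $Y$ is 2-connected and $\pi_3Y$ is an extension of $\Z/2$ by $\Z\{x_1\}$, which by K1) does not split. Thus $\pi_3Y\cong\Z$, and $x_1$ is twice a generator.

\begin{definition}
The \textbf{oriented $K$-theory spectrum} $OK$ is the fiber of
\[
 w\colon K(ku)\to Y\to\tau_{\leq3}Y=\Sigma^3H\Z\to\Sigma^3H\Z/2 .
\]
Let $OY$ be the fiber of $Y\to\Sigma^3H\Z/2$. Then $\Sp\to OK\to OY$ is a cofiber sequence, and $OY$ is 2-connected with $\pi_3OY=\Z\{x_1\}$.
\end{definition}

\begin{lemma}
The orientation class of \cite{Kr} is the pullback of $w$. Hence oriented 2-vector bundles of any rank define classes in $OK$.
\end{lemma}

\begin{proof}
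Kragh's class $s$ is given by the signs of the determinants of associators. It is compatible with block sum, so it defines an element of $H^3(\Omega^\infty_0K(ku);\Z/2)$. The associators of permutation matrices are identities, so $s$ vanishes on $B\Sigma_\infty^+=\Omega^\infty_0\Sp$. Also $s\neq0$, since otherwise his determinant gerbe would give a retraction of $\Omega_0^\infty K(ku)$ onto $K(\Z,3)$, contradicting K1).

The pair $(\Omega^\infty_0K(ku),\Omega^\infty_0\Sp)$ is 2-connected with cyclic $\pi_3$. By the relative Hurewicz theorem at most one non-zero class of degree 3 vanishes on $\Omega^\infty_0\Sp$. Both $s$ and $w$ are such classes.
\end{proof}

\begin{const}\label{units}
Let $P=\pic(ku)$ be the connective spectrum of the modules $\Sigma^nku$ under $\wedge_{ku}$. It has $\pi_0P=\Z$ and $\Omega^\infty_0P=BGL_1(ku)$. Put $T=\tau_{\geq5}P$, so that $\Omega^\infty T=BBSU_\otimes$. Line bundles give an infinite loop map $\mathbb{CP}^\infty\to GL_1(ku)$, and hence a splitting
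\[
 \tau_{\geq2}P\simeq\Sigma^3H\Z\vee T .
\]
The fiberwise one-point compactification of the tautological real line bundle, desuspended once, gives a map $\xi\colon\RP\to BGL_1(\Sp)\to BGL_1(ku)$. It is an isomorphism on $\pi_1$, and we get the product decomposition in the introduction.

It follows that $H^3(BGL_1(ku);\Z)\cong\Z$ is detected on $x_1$. The integral class defining $w$ is even on $x_1$, so $i^*w=0$. We fix a lift $\tilde\imath$ of $i$ to $\Omega^\infty_0OK$.

For each prime $p$, Rezk's logarithm is a map of spectra $gl_1(ku)\to KU_p$ which sends $1+u^k$ to $(1-p^{k-1})u^k$ \cite[Theorem 1.9]{Re}. This factor is a $p$-adic unit for $k\geq2$, so we get an equivalence
\begin{equation}\label{log}
 \ell\colon T_p\xrightarrow{\ \simeq\ }\tau_{\geq5}\Sigma KU_p,\qquad \ell(x_k)=(1-p^{k-1})u^k .
\end{equation}
Finally put $\hat T=\prod_pT_p$. The cofiber $\hat T/T$ is a rational spectrum, with homotopy groups $\hat\Z/\Z$ in odd degrees $\geq5$. Maps into it are therefore the same as homomorphisms of homotopy groups.
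\end{const}

\section{Construction of Relative Determinant}

Fix a prime $p$ and let $L$ denote $K(1)$-localization. Until Construction \ref{rel} we implicitly $p$-complete $K$-theory, $\THH$ and all spectra built from them, but not the rings to which they are applied. Recall that $L\Sp$ is the fiber of $\psi^r-1$ on $KO_p$, where $r$ is a topological generator of $\Z_p^\times/\{\pm1\}$.

We follow \cite{NS} and identify $\T$ with $\T/C_p$. A cyclotomic spectrum is a spectrum $X$ with a $\T$-action and an equivariant map $\varphi\colon X\to X^{tC_p}$. For connective $X$ the spectrum $\TC(X)$ is the fiber of
\[
 \can-\varphi^{h\T}\colon X^{h\T}\to(X^{tC_p})^{h\T}.
\]
The fiber of $\can$ is $(X_{hC_p})^{h\T}$. By the Tate orbit lemma the norm for $\T/C_p$ identifies this with $\Sigma X_{h\T}$, and by transitivity of norms its map to $X^{h\T}$ is then the norm $N$ for $\T$. We use four general theorems.
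\begin{itemize}
\item[T1)] For a connective ring spectrum $A$ the fibers of $K(A)\to K(\pi_0A)$ and $\TC(A)\to\TC(\pi_0A)$ agree \cite{DGM}.
\item[T2)] $\TC/p$ preserves colimits of connective cyclotomic spectra \cite{CMM}.
\item[T3)] The norm $L(X_{hC_p})\to(LX)^{hC_p}$ is an equivalence \cite{HS}.
\item[T4)] A map of ring spectra which is a $K(1)$-equivalence, and an equivalence after inverting $p$, induces an equivalence on $LK$ \cite[Theorem A]{LMMT}.
\end{itemize}

\begin{const}\label{nu}
For connective cyclotomic $X$ we define a natural map
\[
 \nu_X\colon L\Sigma X_{h\T}\to L\TC(X).
\]
Give $j=\tau_{\geq0}L\Sp$ the trivial cyclotomic structure and put $X'=X\wedge j$. The map $X\to X'$ is a $K(1)$-equivalence. So is $\TC(X)\to\TC(X')$, because $\TC(X')\simeq\TC(X)\wedge j$ by T2).

We claim that $(X')^{tC_p}$ is $K(1)$-acyclic. The spectra $E$ for which $(X\wedge E)^{tC_p}$ is acyclic form a thick subcategory. It contains all $ku$-modules, since $u^{p-1}$ is divisible by $p$ in $\pi_*ku^{tC_p}=\Z[u]((t))/[p](t)$. It contains $ko_p$, since $ko\wedge C\eta\simeq ku$ and $\eta$ is nilpotent. Finally $j$ differs from the fiber of $\psi^r-1\colon ko_p\to ko_p$ by an Eilenberg--Mac\,Lane spectrum. This proves the claim.

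Let $Z$ be the fiber of $\varphi\colon X'\to(X')^{tC_p}$. By the claim $Z\to X'$ is a $K(1)$-equivalence. Consider
\[
 \Sigma Z_{h\T}\to\Sigma X'_{h\T}\xrightarrow{\ N\ }(X')^{h\T}.
\]
Its composite with $\can$ is canonically null. So is its composite with $\varphi^{h\T}$, because it factors through $Z^{h\T}$ by naturality of $N$. It therefore lifts to $\TC(X')$, and $\nu_X$ is the localization of this lift.

For a connective ring spectrum $A$ with $\pi_0A=\Z$ we apply this to the fiber of $\THH(A)\to\THH(\Z)$. By T1) and $L\THH(\Z)=0$ we obtain a natural map
\[
 \nu_A\colon L\Sigma\THH(A)_{h\T}\to LF(A).
\]
\end{const}

A \textbf{Frobenius lift} on $X$ is an equivariant lift $\phi\colon X\to X^{hC_p}$ of $\varphi$. Let $\bar\phi\colon X\to X$ be its underlying map. Given a lift we have $\can-\varphi^{h\T}=\can\circ(1-\phi^{h\T})$, so on $\TC(X)$ the map $1-\phi^{h\T}$ factors canonically as $N\lambda$. By \cite{BHM}, in the form of \cite[Proposition IV.3.4]{NS}, the resulting square
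\begin{equation}\label{bhm}
\begin{CD}
 \TC(X) @>{\lambda}>> \Sigma X_{h\T}\\
 @VVV @VV{\mathrm{trf}}V\\
 X @>{1-\bar\phi}>> X
\end{CD}
\end{equation}
is a pullback, where $\mathrm{trf}$ is the circle transfer. By T3) we may also form the equivariant map
\begin{equation}\label{theta}
 LX\xrightarrow{\ \phi\ }(LX)^{hC_p}\simeq L(X_{hC_p}).
\end{equation}
Taking homotopy orbits and suspending gives a self-map $\Theta$ of $L\Sigma X_{h\T}$.

\begin{lemma}\label{onetheta}
If $X$ has a Frobenius lift, then $\lambda\nu_X=1-\Theta$.
\end{lemma}

\begin{proof}
The spectrum $X'$ inherits a Frobenius lift, and by naturality we may compute there. The lift induces a map $\theta\colon Z\to X'_{hC_p}$ between the fibers of $X'\to(X')^{tC_p}$ and $(X')^{hC_p}\to(X')^{tC_p}$. Its composite with the $C_p$-norm is the restriction of $\phi$, so $L\theta$ is the map \eqref{theta}.

Now $\lambda\nu_X$ is the difference of two maps from $\Sigma Z_{h\T}$ to the fiber of $\can$, one for each null-homotopy in Construction \ref{nu}. The first is $\Sigma Z_{h\T}\to\Sigma X'_{h\T}$, which localizes to the identity. The second is
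\[
 \Sigma Z_{h\T}\xrightarrow{\ N\ }Z^{h\T}\xrightarrow{\ \theta^{h\T}\ }(X'_{hC_p})^{h\T}\simeq\Sigma X'_{h\T}.
\]
By naturality of the norm this is $\Sigma\theta_{h\T}$, which localizes to $\Theta$.
\end{proof}

For the sphere with trivial action and the constant Frobenius lift, $\Theta$ is the suspension of a self-map $\vartheta$ of $L\Sigma^\infty_+B\T$. Let $q\in KU^0(B\T)$ be the tautological line bundle.

\begin{lemma}\label{kill}
$\vartheta^*q=0$ in $KU_p^0(B\T)$.
\end{lemma}

\begin{proof}
The map $\vartheta$ is obtained by applying
\[
 c\colon L\Sp\to(L\Sp)^{hC_p}\simeq L\Sigma^\infty_+BC_p
\]
fiberwise to $\pi\colon B\T\to B(\T/C_p)$. Pulled back along itself, $\pi$ becomes the projection $B\T\times BC_p\to B\T$, and $q$ becomes $q\otimes\chi$ for a faithful character $\chi$. Hence $\pi^*\vartheta^*q=\langle\chi,c\rangle\,q$.

In $KU_p$-theory the norm from the homology to the cohomology of $BC_p$ is the slant product with the transfer of $1$ along the diagonal. This transfer is $\sum_{a\in\Z/p}\chi^a\otimes\chi^{-a}$. The norm of $c$ is $1$, so $\sum_a\langle\chi^a,c\rangle\chi^{-a}=1$. The $\chi^a$ are a basis of $KU^0_p(BC_p)$, and so $\langle\chi,c\rangle=0$. Finally $\pi^*$ is the injection $\Z_p[[q^p-1]]\to\Z_p[[q-1]]$.
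\end{proof}

We now compare $ku$ with a ring whose $\THH$ has a Frobenius lift.

\begin{const}\label{R}
Let $G=\mathbb{CP}^\infty$ and $R=\Sigma^\infty_+G$. Let $\sigma\colon R\to ku$ be the $E_\infty$-map given by line bundles, and let $[p]\colon R\to R$ be induced by multiplication by $p$ on $G$. The reduced Bott class $\beta\in\pi_2R$ has $\sigma(\beta)=u$.

The mod $p$ $K$-homology of $G$ is even. In degree zero it is the ring of locally constant functions $f\colon\Z_p\to\Z/p$, where $f(n)$ is the pairing with the $n$-th power of the tautological bundle. The reduced part consists of the $f$ with $f(0)=0$. The map $[p]$ acts by $f(n)\mapsto f(pn)$, and $\beta$ acts as multiplication by $n$. Since $KU\simeq R[\beta^{-1}]$ \cite{Sn}, the map $\sigma$ induces restriction to $\Z_p^\times$. We conclude:
\begin{itemize}
\item[R1)] $[p]$ is locally nilpotent on $\widetilde{KU}_*(G;\Z/p)$.
\item[R2)] $(\sigma,[p])\colon R\to ku\times R$ is a $K(1)$-equivalence.
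\end{itemize}
See \cite{Wes} for related splittings.

Let $\Lambda$ be the free loop space of $BG=K(\Z,3)$. Then $\THH(R)=\Sigma^\infty_+\Lambda$, with the Frobenius lift given by $p$-fold iteration of loops \cite[\S IV.3]{NS}. The augmentation $R\to\Sp$ splits this as $\THH(\Sp)\vee X$. For the rest of the section $X=\Sigma^\infty\Lambda$ denotes this summand.

The $\T$-invariant map $\THH(R)\to R$ is induced by a pointed invariant map $\epsilon\colon\Lambda\to G$. Its fiber $K(\Z,3)$ is $K(1)$-acyclic \cite{AH}, so $\epsilon$ identifies $LX$ with $L\Sigma^\infty G$, with trivial action.

We claim that $\epsilon$ carries the Frobenius lift to $[p]$ followed by the constant map $G\to G^{hC_p}$. We must compare two pointed equivariant maps $\Lambda\to G^{hC_p}$. By adjunction such maps are classified by $H^2(\Lambda_{h\T},B\T;\Z)$, where $\T$ now acts through $\T\to\T/C_p\cong\T$. As $\Lambda$ is simply connected this group is $H^2(\Lambda;\Z)=\Hom(\pi_2\Lambda,\Z)$. Both maps are multiplication by $p$ on $\pi_2$, which proves the claim. Consequently
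\begin{equation}\label{ident}
 \bar\phi=[p]\ \text{ on }LX,\qquad
 \Theta=\Sigma\,[p]\wedge\vartheta\ \text{ on }L\Sigma X_{h\T}\simeq L\Sigma(\Sigma^\infty G\wedge B\T_+).
\end{equation}
\end{const}

\begin{lemma}\label{equiv}
The maps $\nu_X$ and $\nu_{ku}$ are equivalences.
\end{lemma}

\begin{proof}
By R1) and \eqref{ident} both $\bar\phi$ and $\Theta$ are locally nilpotent in mod $p$ $K$-homology. So $1-\bar\phi$ and $1-\Theta$ are $K(1)$-equivalences. By \eqref{bhm} the map $\lambda$ is one, and then Lemma \ref{onetheta} shows that $\nu_X$ is an equivalence.

Next we show that
\begin{equation}\label{prod}
 (\sigma_*,[p]_*)\colon E(R)\to E(ku)\times E(R)
\end{equation}
is an equivalence when $E(A)$ is the source or the target of $\nu_A$. For the source this follows from R2), since $\THH$ preserves finite products and $K(1)$-equivalences.

For the target let $M(A)$ be the fiber of $K(A)\to K(A[1/p])$, in non-connective $K$-theory. This is defined for all ring spectra and preserves finite products. By the localization theorem it is the $K$-theory of the ring spectrum $\mathrm{End}_A(A/p)\simeq A\wedge\mathrm{End}(\Sp/p)$, which vanishes after inverting $p$. By T4) the functor $LM$ therefore inverts $K(1)$-equivalences, and \eqref{prod} is an equivalence for $E=LM$. Now let $A$ be connective with $\pi_0A=\Z$. Both maps
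\[
 K(A[1/p])\to K(\Z[1/p])\leftarrow K(\Z)
\]
are $K(1)$-equivalences: the first by T1), and the second because its fiber is $K(\mathbb F_p)$. So $LM(A)\simeq LF(A)$ naturally, both being the fiber of $LK(A)\to LK(\Z[1/p])$.

Hence \eqref{prod} is also an equivalence when $E(A)$ is the cofiber of $\nu_A$. For this functor $E(ku)$ is thus the fiber of $[p]_*$ on $E(R)$. Since $\nu_X$ is an equivalence, the augmentation induces an equivalence $E(R)\simeq E(\Sp)$. It commutes with $[p]$, so $[p]_*$ is an equivalence and $E(ku)=0$.
\end{proof}

\begin{definition}
Let $e$ be the composite
\[
 \Sigma\THH(ku)_{h\T}\to\Sigma\,ku\wedge B\T_+\xrightarrow{\ 1\wedge q\ }\Sigma\,ku\wedge KU\to\Sigma KU_p ,
\]
where the first map is induced by the invariant map $\THH(ku)\to ku$. Define
\[
 \delta=e\circ\nu_{ku}^{-1}\colon F\to LF\to\Sigma KU_p .
\]
\end{definition}

The next calculation is a spherical relative of the integral logarithm for group rings of Oliver and Taylor \cite{Ol}.

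\begin{lemma}\label{value}
For all $k\geq1$ we have $\delta(x_k)=\pm(1-p^{k-1})u^k$, with a sign independent of $k$.
\end{lemma}

\begin{proof}
Lemma \ref{kill} and \eqref{ident} give $e\sigma_*\Theta=0$ on $L\Sigma X_{h\T}$. By Lemma \ref{onetheta} we get $e\sigma_*\lambda\nu_X=e\sigma_*$. Using Lemma \ref{equiv} and naturality of $\nu$ we conclude that
\[
 \delta\sigma_*=e\sigma_*\nu_X^{-1}=e\sigma_*\lambda\qquad\text{on }L\TC(X).
\]
The unit $1+\beta^k$ defines a class $y_k\in\pi_{2k+1}F(R)$ with $\sigma_*y_k=x_k$. It maps to zero in $F(\Sp)$, so it lies in the summand $\TC(X)$. It remains to find $\lambda(y_k)$, and we may do so modulo torsion.

We have $H_*(\Lambda;\Q)=\Q[\beta]\otimes E(d\beta)$, where $d$ is the operator given by the circle action and $d(\beta^k)=k\beta^{k-1}d\beta$. So $d$ is exact on the reduced homology, and the images of the $\beta^k$, $k\geq1$, form a rational basis of $\pi_*X_{h\T}$. The transfer sends $\beta^k$ to $d(\beta^k)\neq0$.

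Iteration of loops is an $H$-map, which multiplies $\pi_2\Lambda$ by $p$ and is the identity on $\pi_3\Lambda=\pi_3BG$. Thus $\bar\phi(d(\beta^k))=p^{k-1}d(\beta^k)$. The trace to $\THH$ sends a unit $g$ to $g^{-1}dg$ (compare \cite{Sc}). Products of reduced classes on a sphere vanish, so $y_k$ is sent to $d(\beta^k)$. These formulas for the trace and the transfer hold up to sign conventions which do not involve $k$.

The square \eqref{bhm} now gives $\lambda(y_k)=\pm(1-p^{k-1})\beta^k$ modulo torsion. Since $q$ has rank one, $e\sigma_*$ sends $\beta^k$ to $u^k$.
\end{proof}

\begin{const}\label{rel}
We construct an integral map of spectra
\[
 D\colon F\to T,\qquad D(x_k)=x_k\ \text{ for all }k\geq2 .
\]
Normalize the sign of $\delta$ to be $+$. Since $F$ is 2-connected, the only obstruction to lifting $\delta$ to $\tau_{\geq5}\Sigma KU_p$ lies in $H^3(F;\Z_p)=\Hom(\pi_3F,\Z_p)$. It is given by $\delta(x_1)$, which is zero by Lemma \ref{value}. Composing a lift with the inverse of \eqref{log} gives a map $F\to T_p$ sending $x_k$ to $x_k$ for $k\geq2$.

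Letting $p$ vary we get a map $F\to\hat T$. Its composite with $\hat T\to\hat T/T$ kills every $x_k$, so it is null by K2). Any lift to $T$ is a map $D$ as required.
\end{const}

\section{Construction of Determinant}

The obstruction to extending $D$ from $F$ to $Y$ lies in $[C,\Sigma T]$, and we will show that this group vanishes. We use the duality
\begin{equation}\label{dual}
 KU_p^n(W)\cong\Hom\big(KU_n(W;\Z/p^\infty),\Z/p^\infty\big).
\end{equation}
It holds for all spectra $W$, since both sides are cohomology theories and the pairing is perfect on spheres. For odd $p$ the following lemma is contained in the work of Dwyer and Mitchell \cite{DM}.

\begin{lemma}\label{even}
For every prime $p$ the group $KU_n(C;\Z/p^\infty)$ vanishes for even $n$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the union of the rings $\mathcal O_a=\Z[1/p,\zeta_{p^a}]$, $a\geq2$. By \cite[Theorem 1.4]{BCM} we have
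\[
 L(KU\wedge K(\Z))\simeq L(KU\wedge K(\Z[1/p]))\simeq LK(\mathcal O).
\]
The $\mathcal O_a$ have \'etale $p$-cohomological dimension at most two. Thomason's spectral sequence \cite{Th} therefore gives an exact sequence
\[
 H^2(\mathcal O;\mu_{p^\infty})\to KU_0(K(\Z);\Z/p^\infty)\to H^0(\mathcal O;\Z/p^\infty)=\Z/p^\infty .
\]
The group $\mathrm{Pic}(\mathcal O_a)$ is finite. The Brauer group of $\mathcal O_a$ vanishes, since there is just one prime above $p$ and no real place. So the left group is zero by the Kummer sequence. The right map is split by the unit, and hence $\Sp\to K(\Z)$ is an isomorphism on $KU_0(-;\Z/p^\infty)$. As $KU_{-1}(\Sp;\Z/p^\infty)=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{detect}
For every prime $p$ and $m\geq1$ there is a map $g\colon C\to\Sigma KU_p$ with $g(b_m)=8u^{2m}$.
\end{lemma}

\begin{proof}
Put $W=K(\Z)\wedge\Sp/p^\infty$ and $n=4m+1$, and consider
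\[
 \Z/p^\infty\xrightarrow{\ b_m\ }\pi_n(L\Sp\wedge W)\to KO_n(W)\to KU_n(W).
\]
By the Quillen--Lichtenbaum theorem, $K(\Z)_p\to LK(\Z)$ is an isomorphism on $\pi_n$ (see \cite{CM}). So the first map is injective. The kernel of the third map is killed by 2, as realification after complexification is 2.

The kernel of the second map is a quotient of $KO_{n+1}(W)$. Here $KO_{n+1}(\Sp;\Z/p^\infty)$ is killed by 2 since $n+1\equiv2$ modulo 4, and $KO_{n+1}(C;\Z/p^\infty)$ is killed by 2 by Lemma \ref{even}. So $KO_{n+1}(W)$ is killed by 4.

The kernel of the composite is thus killed by 8. Since $\Z/p^\infty$ is injective, there is a homomorphism $KU_n(W)\to\Z/p^\infty$ whose restriction along the composite is multiplication by 8. By \eqref{dual} it gives a map $K(\Z)\to\Sigma KU_p$ with the required value. This factors through $C$ because $\pi_0\Sigma KU_p=0$.
\end{proof}

\begin{lemma}\label{vanish}
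$[C,\Sigma T]=0$.
\end{lemma}

\begin{proof}
We use the exact sequence
\[
 [C,\hat T]\to[C,\hat T/T]\to[C,\Sigma T]\to[C,\Sigma\hat T].
\]
By K3) we have $H^n(C;\Z_p)=0$ for $n\leq3$. With \eqref{log} this shows that $[C,T_p]\cong KU_p^1(C)$, and that $[C,\Sigma T_p]$ injects into $KU_p^2(C)$. The latter is zero by Lemma \ref{even} and \eqref{dual}. So $[C,\Sigma\hat T]=0$, and it remains to prove that the first map is onto.

By K3), evaluation on the $b_m$ identifies $[C,\hat T/T]$ with $\prod_{m\geq1}\hat\Z/\Z$. Take $g$ from Lemma \ref{detect} and compose it with $\prod_{1\leq l<m}(\psi^s-s^{2l})$, where $s=2$ for odd $p$ and $s=3$ for $p=2$. The result kills $b_l$ for $l<m$. Its value on $b_m$ is non-zero, and is a unit for all but finitely many $p$. Together these maps define $g_m\in[C,\hat T]$ such that $g_m(b_l)=0$ for $l<m$, and $g_m(b_m)$ generates an open ideal $I_m\subset\hat\Z$.

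Let $a_1,a_2,\dots\in\hat\Z$ be given. Since $\hat\Z=\Z+I_m$, we can inductively choose $c_m\in\hat\Z$ such that $h_m=c_1g_1+\dots+c_mg_m$ satisfies $h_m(b_m)\equiv a_m$ modulo $\Z$. Note that $h_n(b_m)=h_m(b_m)$ for $n\geq m$. By \eqref{dual} the group $[C,\hat T]$ is a product of Pontryagin duals of discrete groups. So it is compact, and evaluation on $b_m$ is continuous. Any accumulation point $h$ of the $h_n$ has $h(b_m)\equiv a_m$ for all $m$.
\end{proof}

\begin{theorem}\label{thm}\leavevmode
\begin{enumerate}
\item[a)] There is a map of spectra $\Det\colon OK\to\pic(ku)$, sending $[ku]$ to $\Sigma ku$, such that the composite \eqref{main} is the identity on all homotopy groups.
\item[b)] The map $\tilde\imath\colon BGL_1(ku)\to\Omega^\infty_0OK$ has a left inverse.
\item[c)] The restriction of $i$ to $BBSU_\otimes$ has a left inverse. After inverting 2, so does $i$.
\end{enumerate}
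\end{theorem}

\begin{proof}
We build $\Det$ from three maps $OK\to P$.

\emph{Degrees 0 and 1.} The map $\Sp\to P$ given by $\Sigma ku$ is an equivalence on $\tau_{\leq1}$, because the symmetry of $\Sigma ku\wedge_{ku}\Sigma ku$ is $-1$. The classical graded determinant is
\[
 \det\colon K(\Z)\to\tau_{\leq1}K(\Z)\simeq\tau_{\leq1}\Sp\simeq\tau_{\leq1}P .
\]
By Construction \ref{units}, $P$ is the fiber of a map
\[
 (\kappa,\kappa')\colon\tau_{\leq1}P\to\Sigma^4H\Z\vee\Sigma T,
\]
and both components vanish on $\Sp$. So $\kappa'\circ\det$ factors through $C$, and it is null by Lemma \ref{vanish}. The pullback of $\kappa\circ\det$ to $OK$ comes from $H^4(OY;\Z)$. This group is zero, since $H_3(OY)=\Z$ and $H_4(OY)$ is torsion by K2) and K3).

Choose null-homotopies, that of $\kappa'\circ\det$ already over $K(\Z)$. They give a lift $D_0\colon OK\to P$ of $\det$, whose composite with $P\to\mathrm{fib}(\kappa')$ factors through $K(\Z)$. The $x_k$ vanish in $K_*(\Z)$, and $P\to\mathrm{fib}(\kappa')$ is an isomorphism in degrees $\geq5$. So $D_0(x_k)=0$ for $k\geq2$.

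\emph{Degree 3.} Let $D_1$ be the composite $OK\to OY\to\Sigma^3H\Z\to P$. It sends $x_1$ to $x_1$ and is zero on all homotopy groups other than $\pi_3$.

\emph{Degrees $\geq5$.} By Lemma \ref{vanish} the map $D$ of Construction \ref{rel} extends over $Y$. Let $D_2$ be the resulting composite
\[
 OK\to K(ku)\to Y\to T\to P .
\]
It sends $x_k$ to $x_k$ for $k\geq2$, and is zero in degrees below 5.

Write $D_0(x_1)=nx_1$ and put $\Det=D_0+(1-n)D_1+D_2$. This sends $[ku]$ to $\Sigma ku$, is an isomorphism on $\pi_1=\Z/2$, and fixes every $x_k$. This proves a).

The composite \eqref{main} is then a homotopy equivalence, and composing $\Omega_0^\infty\Det$ with its inverse proves b). The same argument applied to $K(ku)\to Y\to T$ proves the first part of c). The second part holds because $OK\to K(ku)$ is an equivalence after inverting 2.
\end{proof}

Projecting to the factor $K(\Z,3)$ we recover the statement of \cite{Kr} that gerbes are a retract of oriented 2-vector bundles. By \cite{ADR} the orientation cannot be omitted from a) or b). In this sense the half magnetic monopole is the only obstruction to a determinant.

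\section{Limits to Improvement}

One would like a single map to satisfy both a) and b) of Theorem \ref{thm}. This is impossible.

\begin{lemma}
There is no map of spectra $\Delta\colon OK\to P$ such that $\Omega^\infty_0\Delta\circ\tilde\imath$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ exists. For a spectrum $E$ the group $E^0(\RP\times S^5)$ has a natural summand $\tilde E^0(\RP_+\wedge S^5)$, which we call the top component. By connectivity the top components of $OK$ and $K(ku)$ agree, and so do those of $P$ and $T$.

Let $\zeta$ be the bundle of invertible $ku$-modules over $S^5$ classified by $x_2$, and let $\xi$ be as in Construction \ref{units}. Let $t\in\pi^0(\RP)$ be the stable cohomotopy class of the double cover. For the sign representation $V$ there is a cofiber sequence $S^{V-1}\to C_{2+}\to S^0$ of spectra with $C_2$-action. Additivity of $K$-theory gives $[\xi]=t-1$. Thus
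\[
 [\xi\wedge_{ku}\zeta]=(t-1)(1+x_2)
\]
has top component $(t-1)x_2$. A map of spectra commutes with $t$, so its image under $\Delta$ has top component $(t-1)x_2$ as well.

On the other hand the class of $\xi\wedge_{ku}\zeta$ in $P$ is the sum of the classes of $\xi$ and $\zeta$, and has top component $x_2$. So $(t-2)x_2=0$. Apply \eqref{log} with $p=2$. In $K$-theory $t$ acts as $1+\chi$, where $\chi$ is the sign character. We get $(\chi-1)u^2=0$ in $KU_2^*(\RP)$, which is false.
\end{proof}

The rational determinant of \cite{AR} is natural in the ring, so it kills the image of $K_n(\Sp)$ for $n\geq2$. Ours agrees with it on $\pi_*F$ by K2). The last lemma shows that no choice in section 4 can make the two agree everywhere.

\begin{lemma}
Let $p$ be any prime and let $\rho\colon\Omega^\infty_0OK\to BGL_1(ku)_{(p)}$ be a map of spaces such that $\rho\circ\tilde\imath$ is the localization map. Put $k=p-1$ for odd $p$, and $k=2$ for $p=2$. Then $\rho$ is non-zero on the image of $K_{2k+1}(\Sp)$.
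\end{lemma}

\begin{proof}
Let $\alpha$ generate the $p$-primary part of $\pi_{2k-1}\Sp=\pi_{2k}BGL_1(\Sp)$, and let $n$ be its order, which is $p$ or 8. Extend $\alpha$ to a map
\[
 \bar\alpha\colon M=S^{2k}\cup_ne^{2k+1}\to BGL_1(\Sp).
\]
The complex $e$-invariant of $\alpha$ is non-zero \cite{Ad}. This says that the image of $\bar\alpha$ in $[M,BGL_1(ku)]\cong\Z/n$ is non-zero.

The class $\alpha$ comes from $\pi_{2k}BO$, and the composite $BO\to BGL_1(\Sp)\to\Omega^\infty K(\Sp)$ factors through $\Omega^\infty\Sp$ \cite{BW}. Since $\pi_{2k}\Sp$ has no $p$-torsion, $\alpha$ maps to zero in $K_{2k}(\Sp)$. So the image of $\bar\alpha$ in $K(\Sp)$ is the collapse map $M\to S^{2k+1}$ followed by a class $y\in K_{2k+1}(\Sp)$. As $M$ is 3-connected, lifts to $OK$ are unique. Hence $\rho(y)$ reduces modulo $n$ to the image of $\bar\alpha$, and is non-zero.
\end{proof}

\end{document}
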